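# Intertwining Operator Realization of Lorentzian Holography for Arbitrary Spin and Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study holography on Lorentzian anti de Sitter space of dimension $d+1\ge4$ as an equivalence of representations of $so(d,2)$. For bulk fields in any finite-dimensional irreducible representation of the Lorentz group we construct a boundary-to-bulk intertwining operator that is entire in the conformal weight. Our main result is a necessary and sufficient condition for this operator to be a bijection onto the solutions of the bulk field equations. We also find the normalization of the bulk-to-boundary limit and relate the two boundary (shadow) fields of a bulk field.

## 1. Introduction

The AdS/CFT correspondence [1] contains a kinematical statement: a field in the bulk can be reconstructed from a field on the boundary. Dobrev formulated this in the Euclidean case as an equivalence of representations [2]. Aizawa and Dobrev carried the formulation over to $so(3,2)$, with a Minkowski boundary [3]. They constructed boundary-to-bulk operators for $d=3$, integer spin and generic conformal weight. Their inversion argument applies to bulk fields that are already given by the boundary-to-bulk integral. In two remarks they left open the higher dimensions and the exceptional weights.

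Much is known in neighbouring settings. In Euclidean signature there are explicit spinning propagators [4] and Olbrich's theory of Poisson transforms for vector bundles [5]. On hyperboloids of indefinite signature the Poisson transform of scalars was analysed by Sekiguchi and Schlichtkrull [6]; see also [7]. In Lorentzian AdS, smearing functions with spacelike support were introduced for scalars in [8]. They have been extended to various tensor and spinor fields [9], and to small weights and non-normalizable modes [10]. We know of no earlier exact bijectivity criterion for general spin in Lorentzian signature.

Here we give such a criterion for every $d\ge3$. Let $\tau$ be any finite-dimensional irreducible representation of the bulk Lorentz group; spinors, mixed symmetry and chiral representations are allowed. Let $\sigma$ be any boundary spin contained in $\tau$, and let $\Delta\in\mathbb C$. We work on the universal cover of AdS, with finite sums of modes whose frequencies lie in a class $\theta+\mathbb Z$. Then the boundary-to-bulk operator is a bijection onto the bulk solutions if and only if
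$$\Delta+\theta\notin\mathbb Z,\qquad \Delta-\theta\notin\mathbb Z,\qquad \Delta\notin\mathcal E(\tau,\sigma).\tag{1.1}$$
The finite set $\mathcal E(\tau,\sigma)$ is given in (3.6). For massive symmetric tensors it consists of the massless and partially massless weights. For rational $\theta$ the bijection extends to all smooth solutions of uniformly moderate growth.

The method has two parts. First we count bulk solutions through their Taylor coefficients at one point. This uses the gradient calculus of [11], and a tower of derivatives of the kind familiar from unfolded field equations [12]. Then we compute these coefficients for the boundary-to-bulk integral. They equal their Euclidean counterparts times an explicit factor. This comparison is in the spirit of Flensted-Jensen duality [13].

The paper is organized as follows. Section 2 introduces the groups and the boundary and bulk representations. Section 3 constructs bulk solutions and bounds their number. Section 4 proves the criterion and computes the boundary limit. Section 5 gives the resulting equivalences.

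## 2. Preliminaries

### 2.1 Lie algebra and group

Let $e_0,\dots,e_{d+1}$ be a basis of $\mathbb R^{d,2}$ with metric $\eta=\mathrm{diag}(-1,1,\dots,1,-1)$. The algebra $\mathfrak g=so(d,2)$ is spanned by
$$X_{AB}v=\langle e_B,v\rangle e_A-\langle e_A,v\rangle e_B .$$
Put $W=\mathrm{span}(e_0,\dots,e_d)$, $Y_a=X_{d+1,a}$ for $0\le a\le d$, and $\mathbb N=\{0,1,\dots\}$. Let $G$ be the simply connected group of $\mathfrak g$. We use the following connected subgroups:

- $H=Spin_0(d,1)$, with algebra $\mathfrak h$ spanned by the $X_{ab}$, $a,b\le d$;
- $M\subset H$, generated by the $X_{ab}$, $a,b\le d-1$;
- $A$, consisting of the dilatations $\mathsf a_y=\exp(-Y_d\log y)$, $y>0$;
- $N$, generated by the $Y_a-X_{ad}$, $a\le d-1$;
- $K=\mathbb R\times Spin(d)$, where $\mathbb R$ consists of the time translations $\mathsf r_t=\exp(tY_0)$.

The element $\mathsf r_{2\pi}$ is central. The boundary is $G/MAN=\mathbb R\times S^{d-1}$. The bulk $G/H$ is the universal cover of the hyperboloid $\langle\xi,\xi\rangle=-1$, and is Lorentzian. (The coordinates of [3] describe the other real form of this hyperboloid, of signature $(2,2)$.) We also put $\mathsf b_\rho=\exp(\rho X_{0d})\in H$.

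Let $\ell=\lfloor(d+1)/2\rfloor$ and $\ell'=\lfloor d/2\rfloor$. Finite-dimensional irreducible representations of $M$ and $H$ are labelled by highest weights $\sigma=(\sigma_1,\dots,\sigma_{\ell'})$ and $\gamma=(\gamma_1,\dots,\gamma_\ell)$. They extend to $Spin(d,\mathbb C)$ and $Spin(d+1,\mathbb C)$. The representation $\gamma$ contains $\sigma$, and then exactly once, if and only if all $\gamma_i\in\sigma_1+\mathbb Z$ and
$$\gamma_1\ge\sigma_1,\qquad l_i\le\gamma_i\le\sigma_{i-1}\quad(2\le i\le\ell).\tag{2.1}$$
Here $l_i=|\sigma_i|$ for $i\le\ell'$, and $l_\ell=-\sigma_{\ell'}$ when $d$ is odd.

Denote this set of $\gamma$ by $\mathcal I(\sigma)$, and fix $M$-embeddings $\iota_\gamma:V_\sigma\to V_\gamma$. The inequalities for $i\ge2$ say precisely that $\gamma^\flat=(\gamma_2,\dots,\gamma_\ell)$ is a $Spin(d-1)$-type of $\sigma$.

The product $V_\gamma\otimes W$ is multiplicity free. Its summands $\gamma'$ are among the $\gamma\pm\epsilon_i$ and $\gamma$, where the $\epsilon_i$ are the unit weights. Define constants by
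$$\mathrm{pr}_{\gamma'}(\iota_\gamma v\otimes e_d)=q_{\gamma'\gamma}\,\iota_{\gamma'}v ,$$
with $q_{\gamma'\gamma}=0$ if $\gamma'\notin\mathcal I(\sigma)$. We use two known facts.

**(F1)** If $\gamma$ and $\gamma'=\gamma\pm\epsilon_i$ both lie in $\mathcal I(\sigma)$, then $q_{\gamma'\gamma}\ne0$. Indeed, the Gelfand–Tsetlin matrix element [14] of $Y_d$ between two admissible patterns differing by this step is nonzero, and by the Wigner–Eckart theorem it is a multiple of $q_{\gamma'\gamma}$. The same statement holds for $e_0$ and its stabilizer $Spin(d)$.

**(F2)** The algebra $U(\mathfrak g)^{\mathfrak h}$ is generated by the centres $Z(\mathfrak g)$ and $Z(\mathfrak h)$ [15].

### 2.2 Elementary representations

For $\Lambda=[\sigma,\Delta]$ let $C^\Lambda$ be the space of smooth $f:G\to V_\sigma$ with
$$f(gm\,\mathsf a_yn)=y^\Delta\sigma(m)^{-1}f(g).\tag{2.2}$$
The group acts by left translation, and $Z(\mathfrak g)$ acts by a character $\chi_\Lambda$. Throughout,
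$$\delta=d-\Delta .$$

A *mode* of frequency $\omega\in\mathbb C$ is a $Spin(d)$-finite field with $f(\mathsf r_tg)=e^{-i\omega t}f(g)$. A boundary mode is determined by $F=f|_{Spin(d)}$. By Frobenius reciprocity, a $Spin(d)$-type $\mu$ occurs at each frequency with multiplicity
$$n(\mu,\sigma)=\#\{Spin(d-1)\text{-types common to }\mu\text{ and }\sigma\}.\tag{2.3}$$
Let $C^\Lambda_\theta$ be the $\mathfrak g$-module spanned by the modes with $\omega\in\theta+\mathbb Z$.

This module splits under the antipodal map. Let $z\in Spin(d)$ be a rotation by $\pi$ in the $(e_{d-1},e_d)$ plane, so that $z\mathsf b_\rho z^{-1}=\mathsf b_{-\rho}$. Put $m_*=z^{-1}\mathsf b_{i\pi}$. It fixes $e_d$, so it lies in the complexification of $M$, and $m_*^2=z^{-2}$.

Conjugation by $\mathsf r_\pi z^{-1}$ fixes $A$, preserves $N$, and acts on $M$ as conjugation by $m_*$. Hence $f\mapsto\sigma(m_*)f(\,\cdot\,\mathsf r_\pi z^{-1})$ preserves $C^\Lambda$ and commutes with $G$. On modes it equals $e^{-i\pi\omega}\Pi$, where
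$$(\Pi F)(k)=\sigma(m_*)F(kz^{-1}),\qquad \Pi^2=1 .\tag{2.4}$$
The *sector* $C^\Lambda_{(\theta)}$ is the span of the modes with $\omega=\theta+j$, $j\in\mathbb Z$, and $\Pi F=(-1)^jF$. It is a submodule, and
$$C^\Lambda_\theta=C^\Lambda_{(\theta)}\oplus C^\Lambda_{(\theta+1)}.$$

### 2.3 Bulk representations

A bulk field of type $\gamma$ is a smooth $\phi:G\to V_\gamma$ with $\phi(gh)=\gamma(h)^{-1}\phi(g)$. Writing $R$ for right derivatives, its covariant derivative and its *gradients* are
$$\nabla\phi=\sum_{a=0}^d\eta^{aa}R_{Y_a}\phi\otimes e_a,\qquad D_{\gamma'\gamma}\phi=\mathrm{pr}_{\gamma'}\nabla\phi .$$
The gradients commute with $G$.

Fix $\tau\in\mathcal I(\sigma)$. The bulk representation $\hat C^\Lambda$ consists of the fields $\phi$ of type $\tau$ which satisfy the following field equations:

- **(a)** $Z(\mathfrak g)$ acts on $\phi$ by $\chi_\Lambda$;
- **(b)** every product of gradients ending in a type outside $\mathcal I(\sigma)$ annihilates $\phi$.

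Let $\hat C^\Lambda_\theta$ be the span of its modes with $\omega\in\theta+\mathbb Z$. No boundary condition is imposed. Bulk modes satisfying (a) are real analytic, because the Casimirs of $G$ and $K$ combine into an elliptic operator.

**Remark 1.** In the standard cases, (a) and (b) reduce to the usual equations.

For scalars, and for $d=3$, $\tau=(s,\pm s)$, $\sigma=(s)$, they reduce to the quadratic Casimir equation. The latter fields are the Lorentzian counterparts of those in [3]. Indeed, that equation expresses all derivatives of $\phi$ through traceless symmetrized ones. As $\tau|_M=\sigma$, Frobenius reciprocity shows that these contain each $\gamma\in\mathcal I(\sigma)$ once, and nothing else. This gives (b). It also shows that each element of $Z(\mathfrak g)$ acts by a fixed scalar, polynomial in $\Delta$. The solutions constructed in Section 3.1 identify this scalar with the value of $\chi_\Lambda$.

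For symmetric traceless tensors, with $\tau$ and $\sigma$ both equal to $(s,0,\dots,0)$, they reduce to the Fierz–Pauli system: the Casimir equation and vanishing divergence. The argument is the same. By Pieri's rule the independent derivatives of order $n$ now have types $(s+n-j,j)$ with $0\le j\le\min(n,s)$, both signs of $j$ occurring for $d=3$.

## 3. Integral solutions and eigenvalue problem in the bulk

### 3.1 Integral solutions

The space $H/M$ is $d$-dimensional de Sitter space. It has coordinates $h=k\mathsf b_\rho$ with $k\in Spin(d)$, and measure $\cosh^{d-1}\!\rho\,d\rho\,dk$. We give $dk$ the total mass $\mathrm{vol}(S^{d-1})$. For $\gamma\in\mathcal I(\sigma)$ and $f\in C^\Lambda$ put
$$J^\gamma f(g)=\int_{H/M}\gamma(h)\,\iota_\gamma f(gh)\,dh .\tag{3.1}$$

Let $\tan t=\sinh\rho$ with $|t|<\pi/2$. Acting on the null vector $e_d+e_{d+1}$ within the subgroup generated by $X_{0d},Y_0,Y_d$, one finds $\mathsf b_\rho\in\mathsf r_t\,\mathsf a_{\cos t}N$. Hence
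$$J^\gamma f(1)=\int_{-\pi/2}^{\pi/2}dt\int dk\,(\cos t)^{-\delta}\,\gamma(k\mathsf b_\rho)\,\iota_\gamma f(\mathsf r_tk).\tag{3.2}$$
So we integrate over the boundary points that are spacelike separated from the bulk point, as in [8].

The eigenvalues of $\gamma(\mathsf b_\rho)$ are $e^{j\rho}$ with $j\in\{-\gamma_1,-\gamma_1+1,\dots,\gamma_1\}$, and
$$e^{j\rho}\cos^{\gamma_1}t=(\cos\tfrac t2+\sin\tfrac t2)^{\gamma_1+j}(\cos\tfrac t2-\sin\tfrac t2)^{\gamma_1-j}.$$
Thus the kernel of (3.2) is $(\cos t)^{-\delta-\gamma_1}$ times a smooth function, and the integral converges for large $\operatorname{Re}\Delta$. The distribution $x_+^{\lambda}/\Gamma(\lambda+1)$ is entire in $\lambda$. Therefore, with $f|_K$ fixed,
$$\tilde L^\gamma f=\frac{J^\gamma f}{\Gamma(1-\delta-\gamma_1)}\tag{3.3}$$
is entire in $\Delta$. It is a bulk field of type $\gamma$, and $\tilde L^\gamma$ commutes with $G$. The *boundary-to-bulk operator* is $\tilde L_\Lambda=\tilde L^\tau$.

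We also record the kernel in Poincaré coordinates. For $x\in\mathrm{span}(e_0,\dots,e_{d-1})$ let $\tilde n_x$ be the translation that sends $e_d+e_{d+1}$ to $e_d+e_{d+1}+2x+x^2(e_{d+1}-e_d)$. For $1+\xi^2>0$ let $h_\xi\in H$ be the transformation in the $(\xi,e_d)$ plane with
$$h_\xi e_d=\frac{2\xi+(1-\xi^2)e_d}{1+\xi^2},\qquad h_0=1 .$$
Then $\tilde n_\xi\in h_\xi\,\mathsf a_{1/(1+\xi^2)}N$ and $dh=2^d(1+\xi^2)^{-d}d\xi$. For $f$ compactly supported in the Minkowski patch this gives
$$J^\tau f(\tilde n_x\mathsf a_y)=2^d\!\!\int\limits_{y^2+(x'-x)^2>0}\!\!\Big(\frac{y}{y^2+(x'-x)^2}\Big)^{\delta}\tau\big(h_{(x'-x)/y}\big)\,\iota_\tau f(\tilde n_{x'})\,dx' .\tag{3.4}$$

**Lemma 1.** *For all $\Delta$ we have $D_{\gamma'\gamma}\tilde L^\gamma=q_{\gamma'\gamma}A_{\gamma'\gamma}\tilde L^{\gamma'}$, where*
$$A_{\gamma'\gamma}=\begin{cases}-1,&\gamma'=\gamma+\epsilon_1,\\ (\Delta+\gamma_1-1)(\delta+\gamma_1-1),&\gamma'=\gamma-\epsilon_1,\\ \delta+\gamma_i+1-i,&\gamma'=\gamma+\epsilon_i,\ i\ge2,\\ i-\Delta-\gamma_i,&\gamma'=\gamma-\epsilon_i,\ i\ge2,\\ \delta-d/2,&\gamma'=\gamma .\end{cases}\tag{3.5}$$
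*In particular $\tilde L_\Lambda$ maps $C^\Lambda$ into $\hat C^\Lambda$.*

*Proof.* It suffices to take $\operatorname{Re}\Delta$ large. Since $\eta$ is $H$-invariant,
$$\nabla J^\gamma f(g)=\int_{H/M}h\cdot\sum_a\eta^{aa}\,\iota_\gamma(R_{Y_a}f)(gh)\otimes e_a\;dh ,$$
where $h$ acts on $V_\gamma\otimes W$. By (2.2), $R_{Y_d}f=-\Delta f$, and $R_{Y_a}f=R_{X_{ad}}f$ for $a<d$.

Integrate the terms with $a<d$ by parts on $H/M$. There are no boundary terms for large $\operatorname{Re}\Delta$. Using $X_{ad}e_a=-\eta_{aa}e_d$ and $X_{ad}e_d=e_a$ we obtain
$$\nabla J^\gamma f(g)=\int_{H/M}h\cdot(\delta+\Omega)\big(\iota_\gamma f(gh)\otimes e_d\big)\,dh,\qquad \Omega=-\sum_{a<b}\eta^{aa}\eta^{bb}X_{ab}\otimes X_{ab}.$$
The Casimir of $H$ has the value $C(\gamma)=\sum_i\gamma_i(\gamma_i+d+1-2i)$ on $V_\gamma$. So $\Omega$ acts on the summand $\gamma'$ by $\frac12(C(\gamma')-C(\gamma)-d)$. This equals $\gamma_i+1-i$ for $\gamma+\epsilon_i$, $i-d-\gamma_i$ for $\gamma-\epsilon_i$, and $-d/2$ for $\gamma$. Dividing by the gamma factors in (3.3) gives (3.5).

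Equation (a) holds because $\tilde L_\Lambda$ commutes with $G$. Equation (b) holds because $q_{\gamma'\gamma}=0$ for $\gamma'\notin\mathcal I(\sigma)$. ∎

We can now define the exceptional set. With $k$ running over $\sigma_1+\mathbb Z$, let
$$\mathcal E(\tau,\sigma)=\bigcup_{i=2}^{\ell}\Big(\{d+1-i+k:\ \tau_i\le k<\sigma_{i-1}\}\cup\{i-k:\ l_i<k\le\tau_i\}\Big).\tag{3.6}$$
Thus $\Delta\in\mathcal E(\tau,\sigma)$ exactly when $A_{\gamma'\gamma}=0$ for some step inside $\mathcal I(\sigma)$ that moves one of $\gamma_2,\dots,\gamma_\ell$ away from its value at $\tau$.

For Fierz–Pauli fields $\mathcal E=\{d-1,\dots,d+s-2\}$. For $d=3$, $\tau=(s,\pm s)$, it is $\{2-s,\dots,s+1\}$.

### 3.2 Eigenvalue problem in the bulk

For each $\gamma\in\mathcal I(\sigma)$ choose a path of unit steps from $\tau$ to $\gamma$ along which every entry is monotone. For $\phi\in\hat C^\Lambda$ let $\phi_\gamma$ be the result of applying the gradients along this path. Put $\phi_\gamma=0$ for $\gamma\notin\mathcal I(\sigma)$.

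**Lemma 2.** *There are constants $c_{\gamma'\gamma}$, independent of $\phi$, with $D_{\gamma'\gamma}\phi_\gamma=c_{\gamma'\gamma}\phi_{\gamma'}$. The constant $c_{\gamma+\epsilon_1,\gamma}$ vanishes exactly when $\gamma_1<\tau_1$ and $(\Delta+\gamma_1)(\delta+\gamma_1)=0$.*

*Proof.* First, steps in different rows commute up to a nonzero constant. Let $\gamma$ and $\gamma''=\gamma\pm\epsilon_i\pm\epsilon_j$, $i\ne j$, lie in $\mathcal I(\sigma)$. By (2.1) both intermediate weights lie there too, so $\gamma''$ occurs exactly twice in $V_\gamma\otimes W\otimes W$. It occurs at most once in $V_\gamma\otimes S^2W$, since the weight $\pm\epsilon_i\pm\epsilon_j$ of $S^2W$ is simple. Hence it occurs in $V_\gamma\otimes\wedge^2W$.

Because $[Y_a,Y_b]\in\mathfrak h$, the antisymmetric part of $\nabla\nabla$ has order zero, and so has no $\gamma''$ component. This is a nontrivial linear relation between the two products of gradients. Now $\tilde L^{\gamma''}\neq0$ for large $\operatorname{Re}\Delta$, by (3.2). So by Lemma 1 and (F1) neither product is the zero operator, and both coefficients of the relation are nonzero.

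Second, $D_{\gamma\gamma}$ and $D_{\gamma\gamma'}D_{\gamma'\gamma}$ are invariant differential operators on fields of one irreducible type. Such operators are given by elements of $U(\mathfrak g)^{\mathfrak h}$. By (F2) they act on fields satisfying (a) as scalars, which are polynomials in $\Delta$.

These two rules reduce any path in $\mathcal I(\sigma)$ to the chosen monotone one, while paths leaving $\mathcal I(\sigma)$ give zero by (b). This proves the existence of the $c_{\gamma'\gamma}$.

If $\gamma_1\ge\tau_1$, the step to $\gamma+\epsilon_1$ keeps the path monotone, so its constant is nonzero. If $\gamma_1<\tau_1$, the constant is a nonzero multiple of the scalar $D_{\gamma+\epsilon_1,\gamma}D_{\gamma,\gamma+\epsilon_1}$. Evaluating on $\tilde L^{\gamma+\epsilon_1}f$ shows that this scalar is a nonzero multiple of $(\Delta+\gamma_1)(\delta+\gamma_1)$. ∎

**Lemma 3.** *Let $B$ be a set of $Spin(d-1)$-types of $\sigma$, let $n_0\in\sigma_1+\mathbb N$, and let*
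$$\mathcal S=\{\gamma\in\mathcal I(\sigma):\gamma_1\ge n_0,\ \gamma^\flat\in B\}.$$
*Consider families $(\psi_\gamma)_{\gamma\in\mathcal S}$ of modes of frequency $\omega$ which satisfy (a) and $D_{\gamma'\gamma}\psi_\gamma=c_{\gamma'\gamma}\psi_{\gamma'}$. Here $\psi_{\gamma'}=0$ outside $\mathcal S$, and the constants are fixed, with $c_{\gamma+\epsilon_1,\gamma}\ne0$ on $\mathcal S$. Then the multiplicity of a $Spin(d)$-type $\mu$ in the space of such families is at most the number of $\nu\in B$ that occur in $\mu$.*

*Proof.* Take an equivariant map from $V_\mu$ to the space of families. Evaluation at $g=1$ gives $T_\gamma\in\mathrm{Hom}_{Spin(d)}(V_\mu,V_\gamma)$. This space has dimension one if $\gamma$ contains $\mu$, and is zero otherwise. The $T_\gamma$ determine all derivatives at $1$, hence the map itself by analyticity.

At $g=1$ the right derivative along $Y_0$ is the time derivative. Therefore
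$$-i\omega\,T_\gamma=\sum_{\gamma'}c_{\gamma'\gamma}\langle e_0,T_{\gamma'}\rangle ,\tag{3.7}$$
where $V_{\gamma'}\subset V_\gamma\otimes W$ is contracted with $e_0$.

Put $n=\max(n_0,\mu_1)$. Then $T_\gamma=0$ for $\gamma_1<n$. Suppose that $\gamma\in\mathcal S$, that $\gamma_1\ge n$, and that $\gamma+\epsilon_1$ contains $\mu$. Then $\gamma$ contains $\mu$ as well. By the adjoint of (F1), the contraction with $e_0$ is nonzero on the $\mu$-component of $V_{\gamma+\epsilon_1}$. So (3.7) determines $T_{\gamma+\epsilon_1}$ from the $T_{\gamma'}$ with $\gamma'_1\le\gamma_1$.

By induction everything is determined by the $T_{(n,\nu)}$ with $\nu\in B$. Finally, $(n,\nu)$ contains $\mu$ exactly when $\nu$ occurs in $\mu$. ∎

**Proposition 1.**

*(i) If $\Delta-\theta\notin\mathbb Z$, then at each frequency the type $\mu$ occurs in $\hat C^\Lambda_\theta$ at most $n(\mu,\sigma)$ times.*

*(ii) If $\Delta\in\mathcal E(\tau,\sigma)$, then $\tilde L_\Lambda$ annihilates a nonzero mode of every frequency.*

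*Proof.* (i) Let $n_0$ be the largest $k\in\sigma_1+\mathbb Z$ with $\sigma_1<k\le\tau_1$ and $(\Delta+k-1)(\delta+k-1)=0$. If there is none, put $n_0=\sigma_1$. We claim that $\phi_\gamma=0$ for $\gamma_1<n_0$ and all $\phi\in\hat C^\Lambda_\theta$.

If $n_0>\sigma_1$, then $\Delta\in\sigma_1+\mathbb Z$. By Lemma 2 the finitely many $\phi_\gamma$ with $\gamma_1<n_0$ are closed under gradients. Their components therefore span a finite-dimensional representation of $G$ under right translation. Its $H$-types, hence all its weights, have entries in $\sigma_1+\mathbb Z$. So $\mathsf r_{2\pi}$ acts on it by $(-1)^{2\sigma_1}$.

Being central, $\mathsf r_{2\pi}$ also acts by $e^{-2\pi i\theta}$. If the representation were nonzero, we would get $\theta\in\sigma_1+\mathbb Z$ and $\Delta-\theta\in\mathbb Z$. This proves the claim. Now apply Lemma 3 with $B$ the set of all $Spin(d-1)$-types of $\sigma$.

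(ii) Some step in a row $i\ge2$, directed away from $\tau$, has $A_{\gamma'\gamma}=0$. Let $B$ consist of the $\gamma^\flat$ whose entry $\gamma_i$ lies on the same side of this step as $\tau_i$. This is a proper subset of the types of $\sigma$.

By Lemma 1 and (F1), the families $(\tilde L^\gamma f)_{\gamma\in\mathcal S}$ satisfy the hypotheses of Lemma 3 with $n_0=\sigma_1$. They include $\tilde L^\tau f$. Choose $\mu$ containing a type of $\sigma$ outside $B$. Then $\mu$ occurs fewer than $n(\mu,\sigma)$ times among these families. By (2.3) there is a kernel. ∎

## 4. Bulk-boundary correspondence

### 4.1 Comparison with the Euclidean integral

Let $H_c=Spin(d+1)$ be the compact real form of $H$ preserving $\mathrm{span}(ie_0,e_1,\dots,e_d)$. Let $M_c$ be its stabilizer of $e_d$. The sphere $S^d=H_c/M_c$ has coordinates $k\mathsf b_{-i\vartheta}$ with $|\vartheta|\le\pi/2$. With $x=\sin\vartheta$, its measure is $(1-x^2)^{(d-2)/2}dx\,dk$.

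For a mode $f$ and $u=\sinh\rho$, the decomposition of $\mathsf b_\rho$ in Section 3.1 gives
$$f(k\mathsf b_\rho)=(1+iu)^{-(\Delta+\omega)/2}(1-iu)^{-(\Delta-\omega)/2}F(k).\tag{4.1}$$
Setting $\rho=-i\vartheta$, that is $iu=x$, defines a section $f^E$ of the $\sigma$-bundle on $S^d$ minus its two poles. Put
$$E^\gamma(f)=\int_{S^d}\gamma(h)\,\iota_\gamma f^E(h)\,dh .$$
This converges for large $\operatorname{Re}\delta$, and is continued meromorphically in $\Delta$ with $\omega$ and $F$ fixed. Finally define
$$S(\theta,\Delta)=\frac2\pi\,\sin\frac{\pi(\delta-\theta)}2\,\sin\frac{\pi(\delta+\theta+2\sigma_1)}2 .\tag{4.2}$$

**Proposition 2.** *Let $f$ be a mode in $C^\Lambda_{(\theta)}$. Then, as meromorphic functions of $\Delta$,*
$$\tilde L^\gamma f(1)=(-1)^{\gamma_1-\sigma_1}\,\Gamma(\delta+\gamma_1)\,S(\theta,\Delta)\,E^\gamma(f).\tag{4.3}$$
*If $S(\theta,\Delta)\ne0$, then $E^\gamma(f)$ is regular at $\Delta$. If $S(\theta,\Delta)=0$, then $\tilde L_\Lambda$ annihilates a nonzero mode of $C^\Lambda_{(\theta)}$.*

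*Proof.* Write $\Pi F=(-1)^pF$ with $p\in\{0,1\}$. Let $p'\in\{0,1\}$ be congruent to $p+2\sigma_1$ modulo 2. Put
$$\Psi(\rho)=\int\gamma(k\mathsf b_\rho)\,\iota_\gamma F(k)\,dk .$$
Since $\mathsf b_{i\pi-\rho}=z\mathsf b_\rho m_*$, the substitution $k\to kz^{-1}$ gives $\Psi(i\pi-\rho)=(-1)^p\Psi(\rho)$.

Let $w=\rho-i\pi/2$. Then $\Psi$ is a combination of the $e^{jw}$, $j\in\{-\gamma_1,\dots,\gamma_1\}$, with parity $(-1)^p$ in $w$. Also $1+iu=-2\sinh^2(w/2)$ and $1-iu=2\cosh^2(w/2)$. Hence, for $|\operatorname{Im}\rho|<\pi/2$,
$$\Psi=(1+iu)^{p/2}(1-iu)^{p'/2}\sum_{j}\Psi_j\,(1+iu)^j,\qquad 0\le j\le\gamma_1-\tfrac{p+p'}2 ,$$
with constant vectors $\Psi_j$. Put
$$\alpha=1-\tfrac12(\delta-\omega+p),\qquad \beta=1-\tfrac12(\delta+\omega+p').$$
By (4.1) and the beta integrals of Cauchy and Euler,
$$J^\gamma f(1)=\sum_j\Psi_j\int_{\mathbb R}\frac{du}{(1+iu)^{\alpha-j}(1-iu)^{\beta}}=\sum_j\Psi_j\,\frac{\pi\,2^{2-\alpha-\beta+j}\,\Gamma(\alpha+\beta-j-1)}{\Gamma(\alpha-j)\Gamma(\beta)},\tag{4.4}$$
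$$E^\gamma(f)=\sum_j\Psi_j\int_{-1}^1\frac{dx}{(1+x)^{\alpha-j}(1-x)^{\beta}}=\sum_j\Psi_j\,\frac{2^{1-\alpha-\beta+j}\,\Gamma(1-\alpha+j)\Gamma(1-\beta)}{\Gamma(2-\alpha-\beta+j)}.\tag{4.5}$$

By the reflection formula, corresponding terms have the ratio
$$\frac{2\sin\pi\alpha\,\sin\pi\beta}{\sin\pi\big(\delta+\frac{p+p'}2\big)},$$
which does not depend on $j$. Multiply this by $1/\Gamma(1-\delta-\gamma_1)=\Gamma(\delta+\gamma_1)\sin\pi(\delta+\gamma_1)/\pi$, and use $\omega-\theta\equiv p \pmod 2$. The result is (4.3).

The factor $S$ vanishes exactly when $\alpha$ or $\beta$ is an integer. If neither is, (4.5) is regular.

Suppose that one of them is an integer. Changing $\omega$ by an even integer, with $F$ fixed, we can make it nonpositive. Each ratio $\Gamma(\alpha+\beta-j-1)/\Gamma(1-\delta-\gamma_1)$ is a polynomial in $\delta$. So (4.4) gives $\tilde L^\gamma f(1)=0$ for every $\gamma$. By Lemma 1 and analyticity, $\tilde L_\Lambda f=0$. ∎

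### 4.2 The criterion

**Theorem 1.** *Let $d\ge3$, $\tau\in\mathcal I(\sigma)$ and $\Delta,\theta\in\mathbb C$. The operator*
$$\tilde L_\Lambda:C^\Lambda_\theta\longrightarrow\hat C^\Lambda_\theta$$
*is bijective if and only if (1.1) holds. In all other cases it has a nonzero kernel.*

When the first two conditions of (1.1) fail, one of the two sectors may still be mapped injectively. The next result decides this outside $\mathcal E(\tau,\sigma)$.

**Theorem 2.** *Let $\Delta\notin\mathcal E(\tau,\sigma)$. Then $\tilde L_\Lambda$ has a nonzero kernel on $C^\Lambda_{(\theta)}$ if and only if one of the following holds:*

*(i) $S(\theta,\Delta)=0$;*

*(ii) $-\Delta\in\sigma_1+\mathbb N$, $-\Delta<\tau_1$ and $\Delta+\theta\in2\mathbb Z$.*

Both proofs rest on the following lemma. We call a section on $S^d$ *polynomial* if it is $H_c$-finite.

**Lemma 4.**

*(i) Let $f$ be a mode whose components lie in sectors with $S\ne0$. If $E^\gamma(f)=0$ for all $\gamma$ with $\gamma_1$ large, then $f^E$ is polynomial. Moreover the $E^\gamma(f)$ are then its ordinary Fourier coefficients.*

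*(ii) If $f\ne0$ is a mode and $f^E$ is polynomial, then $-(\Delta\pm\omega)\in\mathbb N$ and $\Pi F=(-1)^{\Delta+\omega}F$.*

*Proof.* (i) The polynomial sections $v$ of the dual bundle are spanned by the matrix coefficients of the $\gamma(h)\iota_\gamma$. The continued integral $\lambda(v)=\int\langle v,f^E\rangle$ is a linear functional on them. By hypothesis it vanishes on all but finitely many types. So $\lambda(v)=\int\langle v,P\rangle$ for some polynomial section $P$.

For $n$ large, $(1-x^2)^nf^E$ is continuous, and $\lambda((1-x^2)^nv)$ is given by the convergent integral. Hence the continuous section $(1-x^2)^n(f^E-P)$ is orthogonal to all polynomial sections. It is therefore zero.

(ii) A polynomial section extends holomorphically to $Spin(d+1,\mathbb C)$. So the scalar factor $g(\rho)$ in (4.1) is entire. The functions $1\pm iu$ have double zeros at $\rho=\pm i\pi/2$. It follows that $-(\Delta\pm\omega)\in\mathbb N$ and $g(i\pi-\rho)=(-1)^{\Delta+\omega}g(\rho)$.

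On the other hand, $\mathsf b_{i\pi-\rho}=z\mathsf b_\rho m_*$ gives $g(i\pi-\rho)F=g(\rho)\,\Pi^{-1}F$. Comparing the two proves the claim. ∎

*Proof of Theorem 1.* Assume (1.1). Then $S(\theta,\Delta)$ and $S(\theta+1,\Delta)$ are both nonzero. The kernel is $K$-invariant, so it is spanned by modes. Let $f=f'+f''$ be a mode in the kernel, split into its two sector components.

Since $\Delta\notin\mathcal E(\tau,\sigma)$, every $\gamma\in\mathcal I(\sigma)$ with $\gamma_1\ge\tau_1$ is reached from $\tau$ by steps with $q_{\gamma'\gamma}A_{\gamma'\gamma}\ne0$. By Lemma 1, $\tilde L^\gamma f=0$ for all such $\gamma$. Put
$$f_*=S(\theta,\Delta)f'+S(\theta+1,\Delta)f''.$$
By (4.3), $E^\gamma(f_*)=0$ for large $\gamma_1$. If $f_*\neq0$, Lemma 4 gives $\Delta+\omega\in\mathbb Z$, contrary to (1.1). So $f_*=0$, and then $f=0$.

Thus $\tilde L_\Lambda$ is injective. By (2.3) and Proposition 1(i) it is onto at each frequency and each type $\mu$.

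Conversely, suppose that $\Delta+\theta$ or $\Delta-\theta$ is an integer. Then one of $S(\theta,\Delta)$ and $S(\theta+1,\Delta)$ vanishes, and Proposition 2 gives a kernel. If $\Delta\in\mathcal E(\tau,\sigma)$, Proposition 1(ii) gives a kernel. ∎

*Proof of Theorem 2.* In case (i) there is a kernel by Proposition 2.

In case (ii) there is a finite-dimensional irreducible representation $U$ of $G$ with highest weight $(-\Delta,\sigma_1,\dots,\pm\sigma_{\ell'})$ and $U/\mathfrak nU\cong V_\sigma$, where $\mathfrak n$ is the Lie algebra of $N$. The map sending $v\in U$ to the function $g\mapsto g^{-1}v \bmod\mathfrak nU$ embeds $U$ into $C^\Lambda$. Its modes have polynomial $f^E$. By Lemma 4(ii) they lie in $C^\Lambda_{(-\Delta)}=C^\Lambda_{(\theta)}$. All $H$-types of $U$ have $\gamma_1\le-\Delta<\tau_1$. So the $H$-map $f\mapsto\tilde L_\Lambda f(1)$ vanishes on $U$, and $U$ lies in the kernel.

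Conversely, let $S(\theta,\Delta)\neq0$ and let $f\ne0$ be a mode of $C^\Lambda_{(\theta)}$ in the kernel. As in the previous proof, $f^E$ is polynomial. Lemma 4(ii) gives $\Delta\le0$ and $(-1)^{\omega-\theta}=(-1)^{\Delta+\omega}$, that is, $\Delta+\theta\in2\mathbb Z$.

Now $\delta\ge d$, so all $\Gamma(\delta+\gamma_1)$ are finite and nonzero. Some Fourier coefficient $E^\gamma(f)$ is nonzero, so $\tilde L^\gamma f\ne0$ by (4.3). By Lemma 1, a step that lowers the first row must then have vanishing coefficient:
$$(\Delta+k-1)(\delta+k-1)=0\quad\text{for some }k\in\sigma_1+\mathbb Z,\ \ \sigma_1<k\le\tau_1 .$$
The second factor is positive. Hence $-\Delta=k-1$, which gives (ii). ∎

For example, take $\theta\in\sigma_1+\mathbb Z$, which gives the periodic tensor fields and the antiperiodic spinor fields. Since $\mathcal E\subset\sigma_1+\mathbb Z$, Theorem 1 says that $\tilde L_\Lambda$ is bijective exactly when $\Delta\notin\sigma_1+\mathbb Z$. At the excluded weights, $S$ vanishes on exactly one of the two sectors.

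### 4.3 The boundary limit

We need Harish-Chandra's $c$-function of $Spin(d+1,1)$. For $\operatorname{Re}\delta>d/2$ it is defined by
$$2^d\int_{\mathbb R^d}(1+\xi^2)^{-\delta}\,\tau(h_\xi)\,\iota_\tau\,d\xi=\mathcal C(\delta)\,\iota_\tau ,$$
where $\xi$ is now Euclidean and $h_\xi\in H_c$. The formula of Eguchi, Koizumi and Mamiuda [16] reads, in our notation,
$$\mathcal C(\delta)=2^d\pi^{d/2}\,\varepsilon_d(\delta)\,\frac{\prod_{j=1}^{\ell'}\Gamma(\delta-d+j-\sigma_j)\,\Gamma(\delta-j+\sigma_j)}{\prod_{j=1}^{\ell}\Gamma(\delta-d+j-\tau_j)\,\Gamma(\delta-j+1+\tau_j)} .\tag{4.6}$$
Here $\varepsilon_d=1$ for even $d$, and $\varepsilon_d=\Gamma(\delta-\frac d2)\Gamma(\delta-\frac{d-1}2)$ for odd $d$. The overall constant is fixed by Laplace's method, which gives $\mathcal C(\delta)\sim2^d(\pi/\delta)^{d/2}$ as $\delta\to+\infty$.

**Theorem 3.** *Let $\operatorname{Re}\Delta<d/2$ and $\Delta\pm\theta\notin\mathbb Z$. For $f\in C^\Lambda_{(\theta)}$ and $g\in K$,*
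$$\lim_{y\to0}y^{-\Delta}\,\tilde L_\Lambda f(g\mathsf a_y)=c_\Lambda(\theta)\,\iota_\tau f(g),$$
$$c_\Lambda(\theta)=(-1)^{\tau_1-\sigma_1}\,\Gamma(\delta+\tau_1)\,S(\theta,\Delta)\,\mathcal C(\delta).\tag{4.7}$$

*Proof.* By equivariance we may take $g=1$ and $f$ a mode. In polar coordinates $(r,\text{angles})$ about a pole of $S^d$, the section $f^E$ is $r^{-\Delta\mp\omega}$ times a smooth function. As $\Delta\pm\omega\notin\mathbb Z$, its analytic continuation in $\Delta$ is a distribution on $S^d$.

Extend this distribution by the rule (2.2) to the Euclidean group $Spin(d+1,1)$, which contains both $H_c$ and $A$. Put
$$P^\gamma(g)=\int_{S^d}\gamma(h)\,\iota_\gamma f^E(gh)\,dh .$$
The computation in Lemma 1 applies to $P^\gamma$ exactly as to $J^\gamma$. It follows that the fields
$$(-1)^{\gamma_1-\sigma_1}\Gamma(\delta+\gamma_1)\,S(\theta,\Delta)\,P^\gamma$$
satisfy the same gradient relations (3.5) as the $\tilde L^\gamma f$. By (4.3) the two families have the same values at $1$. So they have the same Taylor series along $A$. Both are analytic, hence they agree on $A$.

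It remains to find the limit of $y^{-\Delta}P^\tau(\mathsf a_y)$. Split $f^E$ into a smooth section and a distribution supported away from the base point. By the Euclidean form of (3.4), the second part contributes $O(y^{\operatorname{Re}(\delta-\Delta)})$, which tends to zero. The smooth part $f_0$ contributes
$$2^d\int_{\mathbb R^d}(1+\xi^2)^{-\delta}\,\tau(h_\xi)\,\iota_\tau f_0(\tilde n_{y\xi})\,d\xi .$$
Since $|f_0(\tilde n_x)|\le\mathrm{const}\,(1+x^2)^{-\operatorname{Re}\Delta}$, dominated convergence gives the limit $\mathcal C(\delta)\,\iota_\tau f(1)$. ∎

For the fields $d=3$, $\tau=(s,\pm s)$, with $s$ an integer or half-integer, (4.7) becomes
$$c_\Lambda(\theta)=8\pi^{3/2}\,S(\theta,\Delta)\,\frac{\Gamma(\frac32-\Delta)\,\Gamma(2-\Delta)}{\Gamma(2-\Delta-s)} .$$

## 5. Intertwining properties

### 5.1 Boundary-to-bulk operator

Under (1.1), Theorem 1 is an isomorphism of $(\mathfrak g,K)$-modules. For rational $\theta$ it extends to smooth fields. Call a field *$\theta$-periodic* if $\phi(\mathsf r_{2\pi}g)=e^{-2\pi i\theta}\phi(g)$. Say that it has *uniformly moderate growth* if, for some $n$, all its left derivatives are $O(\|g\|^n)$, where $\|g\|$ is the matrix norm in $SO_0(d,2)$.

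**Corollary 1.** *Let $\theta$ be rational and assume (1.1). Then $\tilde L_\Lambda$ is a $G$-equivariant bijection from the smooth $\theta$-periodic boundary fields onto the $\theta$-periodic bulk solutions of uniformly moderate growth.*

*Proof.* Both actions factor through a finite cover of $SO_0(d,2)$. The boundary space is a smooth Fréchet representation of moderate growth. So is the space $\mathcal V_n$ of solutions with growth exponent $n$.

The functional $f\mapsto\tilde L_\Lambda f(1)$ is continuous. Hence $\tilde L_\Lambda$ maps the boundary space continuously into $\mathcal V_n$ for all large $n$. By Theorem 1 it is bijective on $K$-finite vectors, which form a Harish-Chandra module.

The Casselman–Wallach theorem [17] says that an isomorphism between the Harish-Chandra modules of two such representations extends to a topological isomorphism. So $\tilde L_\Lambda$ is onto $\mathcal V_n$, and injective, for all large $n$. ∎

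### 5.2 Bulk-to-boundary operator

Assume (1.1) and $\operatorname{Re}\Delta<d/2$. By Theorems 1 and 3 the limit
$$(L_\Delta\phi)(g)=\iota_\tau^{-1}\lim_{y\to0}y^{-\Delta}\phi(g\mathsf a_y),\qquad g\in K,$$
exists for every $\phi\in\hat C^\Lambda_\theta$. Moreover
$$L_\Delta=\mathbf c_\Lambda\circ\tilde L_\Lambda^{-1},$$
where $\mathbf c_\Lambda$ acts on the two sectors by $c_\Lambda(\theta)$ and $c_\Lambda(\theta+1)$. The sectors are submodules, so $L_\Delta$ is an intertwining operator. If $\mathcal C(\delta)\ne0$, both consistency relations hold:
$$L_\Delta\circ(\tilde L_\Lambda\mathbf c_\Lambda^{-1})=\mathbf 1_{C^\Lambda_\theta},\qquad(\tilde L_\Lambda\mathbf c_\Lambda^{-1})\circ L_\Delta=\mathbf 1_{\hat C^\Lambda_\theta}.$$

### 5.3 Further intertwining relations

Let $\tilde\Lambda=[\tilde\sigma,d-\Delta]$. Here $\tilde\sigma=\sigma$ for odd $d$, while for even $d$ the last entry of $\sigma$ changes sign. The weights $\Lambda$ and $\tilde\Lambda$ are conjugate under the shifted action of the Weyl group, so $\chi_{\tilde\Lambda}=\chi_\Lambda$. Also $\mathcal I(\tilde\sigma)=\mathcal I(\sigma)$. Hence $\hat C^{\tilde\Lambda}=\hat C^\Lambda$, and Theorem 1 gives the following.

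**Corollary 2.** *Suppose that $\Delta\pm\theta\notin\mathbb Z$ and that neither $\Delta$ nor $d-\Delta$ lies in $\mathcal E(\tau,\sigma)$. Then every $\phi\in\hat C^\Lambda_\theta$ comes from exactly one boundary field of weight $\Delta$ and from exactly one of weight $d-\Delta$. These shadow fields are related by the equivalence*
$$\tilde L_{\tilde\Lambda}^{-1}\circ\tilde L_\Lambda:C^\Lambda_\theta\longrightarrow C^{\tilde\Lambda}_\theta .$$

For $\operatorname{Re}\Delta>d/2$, Theorem 3 applied to $\tilde\Lambda$ identifies the second boundary limit $\lim_{y\to0}y^{\Delta-d}\,\tilde L_\Lambda f$ with $\mathbf c_{\tilde\Lambda}\,\tilde L_{\tilde\Lambda}^{-1}\tilde L_\Lambda f$.

**Remark 2.** Theorems 1 and 2 locate the weights at which the operator $\tilde L_\Lambda$ degenerates. We have not determined the composition series of the two representations at those weights. Nor have we classified the other intertwining operators that can appear there, such as those with the logarithmic kernels of [8].
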